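\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}

\title{Existence and Nonexistence of a Critical Speed of Forced Waves for the Fisher-KPP Equation with an Arbitrary Shifting Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced waves of
$$
u_t=\Delta u+u\big(a(x-cte)-u\big),\qquad t>0,\ x\in\R^N,
$$
where the growth rate $a$ is an arbitrary bounded function. We ask whether a wave of some speed $c$ forces waves of all smaller positive speeds, that is, whether a critical speed exists. We prove that the generalized principal eigenvalue $\lambda_1'(c)$ of Berestycki and Rossi is nondecreasing in $c\ge0$, for every $a$ and every $N$. Thus the answer can be negative only in the degenerate case $\lambda_1'=0$, and there it depends on the dimension. A critical speed exists for every bounded $a$ if and only if $N=1$. It exists for every bounded $a\geq0$ if $N\le3$. It exists for every bounded $a$ with $a(z)\le C/|z|$ in a cone around the direction of the shift if and only if $N\le5$. In $\R^6$ we give an explicit positive environment which carries no population at rest or at small speeds, but carries a forced wave at a larger speed. The proofs rest on a Picone-type identity for two different speeds and on a weighted estimate for Green functions.
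\end{abstract}

\end{frontmatter}

\section{Introduction}

A population whose habitat is displaced with speed $c>0$ in the direction $e=(1,0,\dots,0)$ is commonly modelled by
\begin{equation}\label{par}
u_t=\Delta u+u\big(a(x-cte)-u\big),\qquad t>0,\ x\in\R^N .
\end{equation}
A \emph{forced wave} is a positive bounded solution $\phi(x-cte)$. With $L_c=\Delta+c\,\partial_1$, its profile solves
\begin{equation}\label{wave}
L_c\phi+\phi\big(a(z)-\phi\big)=0,\qquad z\in\R^N .
\end{equation}
The basic question about such models, going back to Potapov and Lewis \cite{PL} and Berestycki et al.\ \cite{BDNZ}, is how fast the habitat may move before the species fails to follow it. The expected answer is a critical speed: waves exist below it and do not exist above it.

When $a$ is uniformly negative outside a bounded set, this was proved in \cite{BDNZ} on the line and by Berestycki and Rossi \cite{BR08} in $\R^N$. In that case a wave exists if and only if $\lambda_1(c)<0$, where $\lambda_1(c)$ is the limit as $R\to+\infty$ of the principal Dirichlet eigenvalue of $-L_c-a$ in $B_R$. Conjugation by $\ee^{cz_1/2}$ gives $\lambda_1(c)=\lambda_1(0)+c^2/4$, so the critical speed is
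\begin{equation}\label{c0}
c_0=2\sqrt{\max\{-\lambda_1(0),0\}} .
\end{equation}

For unbounded habitats the relevant quantity is instead
\begin{equation}\label{lp}
\lambda_1'(c)=\inf\big\{\lambda\ \big|\ \exists\,\phi\in W^{2,N}_{\rm loc}\cap L^\infty(\R^N),\ \phi>0,\ (L_c+a+\lambda)\phi\ge0\big\}.
\end{equation}
A wave exists if $\lambda_1'(c)<0$ and none exists if $\lambda_1'(c)>0$; see \cite{BHR,BR06,BR15}, and \cite{MT} for a probabilistic interpretation. The conjugation destroys the boundedness of $\phi$, so it does not determine how $\lambda_1'$ depends on $c$. Fang et al.\ \cite{FLW} computed $\lambda_1'(c)$ for monotone $a$ on the line. Berestycki and Fang \cite{BF} described the one-dimensional waves when $a(-\infty)>0$, apart from some degenerate cases.

The degenerate case $\lambda_1'=0$ is the subject of Problem 4.6 in \cite{BR06}. Tang, Wu and Wu \cite{TWW} settled it on the line for $0<a\le a(-\infty)$ with $a$ decreasing to $0$ near $+\infty$. There $\lambda_1'(c)=0$ for all $c\ge c_0$, and a wave of speed $c\geq c_0$ exists exactly when
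\begin{equation}\label{test}
\int_{z_0}^{+\infty}\exp\Big(\int_{z_0}^z\frac{-c+\sqrt{c^2-4a(s)}}{2}\dd s\Big)\dd z<+\infty .
\end{equation}
For instance, the tail $a(z)=k/z$ gives the critical speed $\max\{c_0,k\}$. When $k>c_0$, neither eigenvalue detects it. For $c=0$ and general $a$, Rossi and Tough \cite{RT} recently proved that a positive bounded solution exists only if $\lambda_1(0)<0$ when $N\le6$, and that this fails when $N\ge7$. Their theorem concerns self-adjoint operators and, by \eqref{test}, does not extend to $c>0$ even on the line.

In \cite{BDNZ,BR08,FLW,TWW} the critical speed is read off from an explicit formula. Without a formula one typically obtains a lower and an upper threshold, as in the works of Bouhours and Nadin \cite{BN} on general reactions and of Coville \cite{Co} on nonlocal dispersal. The closest monotonicity theorem is due to Liu and Lou \cite{LL}, who answered a question of Berestycki, Hamel and Nadirashvili \cite{BHN}: in a bounded domain, the principal eigenvalue is nondecreasing in the amplitude of an incompressible drift. A time-periodic analogue is proved in \cite{LLPZ}. These proofs differentiate the eigenvalue and integrate against the product of the direct and adjoint eigenfunctions. Such tools are not available for $\lambda_1'$, and no statement about $\lambda'_1$ alone can decide the degenerate case.

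Here we study the existence of a critical speed under the sole standing assumption
\begin{enumerate}
\item[$(H)$] $a\in L^\infty(\R^N)$.
\end{enumerate}
No monotonicity, limits at infinity or regularity of $a$ are required.

\section{Formulation of the problem and main results}

Put $M=1+\|a\|_\infty$. Solutions belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$. A \emph{sub-solution} of \eqref{wave} is a bounded nonnegative $u\in H^1_{\rm loc}$ with $L_cu+u(a-u)\ge0$ in the weak sense. The following standard facts are proved in the Appendix.

\begin{lemma}\label{basic}
Assume $(H)$ and let $c\ge0$.

{\rm (i)} Every sub-solution is at most $\|a_+\|_\infty$.

{\rm (ii)} Equation \eqref{wave} has a bounded solution $\Phi_c\geq0$ lying above all sub-solutions. Either $\Phi_c\equiv0$, or $\Phi_c$ is the maximal forced wave.

{\rm (iii)} For $0<\eta\le1$ the equation
\begin{equation}\label{imm}
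L_cv+v(a-v)+\eta=0,\qquad z\in\R^N,
\end{equation}
has a solution $v_\eta$ with $\eta/M\le v_\eta\le M$, and $v_\eta\to\Phi_c$ locally uniformly as $\eta\to0$. Every period of $a$ is a period of $\Phi_c$ and $v_\eta$.

{\rm (iv)} If $v$ is a forced wave or one of the $v_\eta$, then $|\nabla\ln v|\le C(N,M,c)$.
\end{lemma}

Let
$$
\Sp(a)=\{c>0\ |\ \eqref{wave}\text{ has a positive bounded solution}\}.
$$
We say that $a$ \emph{has a critical speed} if $(0,c^*)\subset\Sp(a)\subset(0,c^*]$ for some $c^*\in[0,+\infty]$. Equivalently, $c\in\Sp(a)$ and $0<b<c$ imply $b\in\Sp(a)$.

A wave $u$ of speed $c$ is a sub-solution for the speed $b<c$ only where $\partial_1u\le0$, so the usual comparison principle does not apply. We compare $u$ with the solutions $v_\eta$ for the speed $b$ in two other ways. The first is a divergence identity for the density $u^{2c/(c-b)}v_\eta^{-2b/(c-b)}$, from which $a$ cancels. Its only unfavourable term is controlled by the integral of $u^3$ over a paraboloid around $e$, and for $u\approx1/|z|$ this integral is borderline when $N=5$. The second uses the fact that the Green function of $L_c$ in $\R^3$ is nonincreasing in $c$.

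\begin{theorem}\label{T1}
Assume $(H)$ with any $N\ge1$, and let $0\le b<c$.

{\rm (I)} If $a$ admits a forced wave of speed $c$, then for every $R>0$ the environment
$$
\widetilde a(z)=a(z)+\frac{(N+1)(c-b)}{R+|z|}
$$
admits a forced wave of speed $b$.

{\rm (II)} $\lambda_1'(b)\le\lambda_1'(c)$.

{\rm (III)} The environment $a+\lambda$ has a critical speed for all but countably many $\lambda\in\R$.
\end{theorem}

The correction in (I) is uniformly small, but it has exactly the order to which the test \eqref{test} is sensitive. The next theorem removes it.

\begin{theorem}\label{T2}
Assume $(H)$. Then $a$ has a critical speed in each of the following cases.

{\rm (I)} $N=1$; or $N\ge2$ and $a$ is periodic in $z_2,\dots,z_N$.

{\rm (II)} $N\le3$ and $a\ge0$. In this case $\Phi_c\le K\Phi_b$ in $\R^N$ for $0<b<c$, where $K$ depends only on $b$, $c$ and $\|a\|_\infty$.

{\rm (III)} $2\le N\le5$ and, for some $C,\varepsilon>0$,
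\begin{equation}\label{cone}
a(z)\le C|z|^{-\gamma}\quad\text{whenever }z_1>(1-\varepsilon)|z|,
\end{equation}
where $\gamma=1$ or $\frac{N+1}{6}<\gamma<1$.
\end{theorem}

\begin{theorem}\label{T3}
{\rm (I)} Let $N\ge2$ and $0<b<c$. There is a bounded $a$, tending to $0$ as $|z|\to+\infty$, such that $c\in\Sp(a)$ and $b\notin\Sp(a)$. Moreover, $b\notin\Sp\big(a+\frac{\varepsilon}{1+|z|}\big)$ for some $\varepsilon>0$.

{\rm (II)} Let $N=6$ and
\begin{equation}\label{a6}
a(z)=\frac{\alpha}{(1+|z|)(1+|z|-z_1)^2},
\end{equation}
with $\alpha<\frac{15}2$ close enough to $\frac{15}2$. Then $\Sp(a)\neq\emptyset$, but there is no forced wave of any sufficiently small speed $b\ge0$. The same holds in $\R^N$, $N>6$, if $a$ is extended independently of $z_7,\dots,z_N$.
\end{theorem}

\begin{corollary}\label{cor}
In the cases of Theorem \ref{T2} we have $c^*\ge c_0$, with $c_0$ as in \eqref{c0}. For every positive $c\in[c_0,c^*)$ there is a continuum of forced waves and no minimal one.
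\end{corollary}

\begin{remark}
By Theorems \ref{T2} and \ref{T3}, all bounded environments have a critical speed if and only if $N=1$. All those satisfying \eqref{cone} with $\gamma=1$ have one if and only if $N\le5$. The order $1/|z|$ in Theorem \ref{T1}(I) is optimal, and exceptional values do occur in Theorem \ref{T1}(III). For general $a\ge0$ the answer is positive if $N\le3$ and negative if $N\ge6$. We do not know it for $N=4,5$, and we do not claim that the exponent $\frac{N+1}6$ is optimal for $N\le4$. At $c=c^*$ a wave may or may not exist, as \eqref{test} shows.
\end{remark}

\begin{remark}
Let $f(z,u)$ be locally Lipschitz in $u$, uniformly in $z$, with $au-k_1u^2\le f\le au-k_2u^2$ for $u\ge0$ and some $k_1,k_2>0$. Then the reaction $f$ has the same set of speeds $\Sp(a)$, since a wave for either reaction, multiplied by a constant, is a sub-solution for the other.
\end{remark}

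In biological terms, $\Sp(a)$ is the set of speeds at which an initially widespread species keeps pace with the shift. Indeed, by comparison, a solution of \eqref{par} with bounded datum of positive infimum stays above a multiple of $\Phi_c(x-cte)$, and it tends to zero locally uniformly in the moving frame if $\Phi_c\equiv0$. Theorem \ref{T2} shows that slowing the shift to a smaller positive speed cannot cause this extinction on a line, nor in a physical habitat without hostile regions. Theorem \ref{T3} shows that it can in a planar habitat with hostile regions.

Section 3 develops the two comparison tools. Theorems \ref{T1} and \ref{T2} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{T3} in Section 5.

\section{Comparison of positive solutions with different speeds}

Fix $0\le b<c$ and put
$$
\kappa=\frac2{c-b},\qquad m=\kappa b,\qquad \bar c=\frac{b+c}2,
$$
so that $\kappa c=m+2$. For positive functions $U$ and $v$ define
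\begin{equation}\label{rho}
\rho=U^{m+2}v^{-m},\qquad P=\nabla\ln U,\qquad W=\kappa\nabla\ln(U/v).
\end{equation}
When $b=0$, the identity below reduces to the classical one of Picone.

\begin{lemma}\label{picone}
Let $U,v>0$ belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$. Then $\nabla\ln\rho=2P+bW$ and
\begin{equation}\label{id}
\dv\big(\rho\,(e+W)\big)=\rho\Big[\kappa\Big(\frac{L_cU}U-\frac{L_bv}v\Big)+\bar c\,|W|^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\nabla\ln v$. Then
$$
\nabla\ln\rho=\kappa(cP-bQ)=2P+bW=P+Q+\bar c\,W,
$$
and $\dv W=\kappa(\Delta U/U-\Delta v/v)-(P+Q)\cdot W$. Insert these into
$$
\rho^{-1}\dv\big(\rho(e+W)\big)=e\cdot\nabla\ln\rho+W\cdot\nabla\ln\rho+\dv W,
$$
using the first expression for $\nabla\ln\rho$ in the first term and the last expression in the second.
\end{proof}

\begin{lemma}\label{integrated}
Let $u$ be a forced wave of speed $c$ for $a$, and let $v=v_\eta$ be given by Lemma \ref{basic} for the speed $b$ and a bounded environment $\widetilde a$. Take $U=u^{1+\delta}$ in \eqref{rho}, with $0\le\delta\le1$. Let $h$ be Lipschitz with $\ee^{-h}\in L^1(\R^N)$, and write $\langle f\rangle=\int_{\R^N}f\rho\,\ee^{-h}\dd z$. Then
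\begin{equation}\label{int}
\kappa\Big\langle u-v+\frac\eta v+\widetilde a-a-\delta a+\frac\delta2|P|^2\Big\rangle
+\big\langle\bar c\,|W|^2-W\cdot\nabla h-\partial_1h\big\rangle\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $-L_bv/v=\widetilde a-v+\eta/v$ and
$$
\frac{L_cU}U=(1+\delta)(u-a)+\frac{\delta}{1+\delta}|P|^2\ge u-a-\delta a+\frac\delta2|P|^2 .
$$
By Lemma \ref{basic}(iii) and (iv), the functions $\rho$, $P$, $W$ and both sides of \eqref{id} are bounded. We may therefore multiply \eqref{id} by $\ee^{-h}$ and integrate by parts over $\R^N$.
\end{proof}

In the rest of this section $N=3$, $a\ge0$, $b>0$ and $r=|z|$. For any speed $c>0$ let
$$
G_c(z)=\frac{\ee^{-c(r-z_1)/2}}{4\pi r},\qquad
\A_c=\Delta+(2\nabla\ln G_c-ce)\cdot\nabla=\Delta-\Big(c+\frac2r\Big)\partial_r .
$$
The adjoint of $L_c$ is $L_{-c}$. We have $-L_{-c}G_c=\delta_0$, and $L_{-c}(G_cf)=G_c\A_cf$ for $z\ne0$.

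Let $v=v_\eta$ correspond to $a$ and the speed $b$. Let $\Gamma$ be $\ee^{bz_1/2}$ times the decaying fundamental solution of $-\Delta+\frac{b^2}4+2v$ with pole $0$, so that $-L_{-b}\Gamma+2v\Gamma=\delta_0$. Set $\theta=\Gamma/G_b$. Comparing $2v$ with the constant potentials $2M$ and $2\eta/M$, we obtain, for some $\sigma=\sigma(\eta)>0$,
\begin{equation}\label{theta}
\ee^{-\sqrt{2M}\,r}\le\theta\le\ee^{-\sigma r},\qquad \A_b\theta=2v\theta\quad(z\neq0).
\end{equation}
By Schauder estimates $\theta\in C^3(\R^3\setminus\{0\})$, and its derivatives up to order three decay exponentially at infinity. Testing the equation of $\Gamma$ with $v$ gives
\begin{equation}\label{rep}
v(0)=\int\Gamma\,(av+v^2+\eta).
\end{equation}
In particular,
\begin{equation}\label{I}
I:=\int G_b\theta^2v^2\le\int\Gamma v^2\le M .
\end{equation}

\begin{lemma}\label{green}
The gradient of $\theta$ is bounded, and
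$$
\int_{\R^3}G_b\big(|\partial_r\theta|^2+|\nabla\theta|^4\big)\le CI,
$$
where $C$ depends only on $b$ and $M$.
\end{lemma}

\begin{proof}
Let $R=6/b$.

\emph{Step 1: near the pole.} By the resolvent identity, $w=G_b(1-\theta)$ satisfies
$$
w(z)=2\int G_b(z-x)\,G_b(x)\theta(x)v(x)\dd x .
$$
Let $0<|z|\le2R$. Lemma \ref{basic}(iv) and the lower bound in \eqref{theta} give $v\le CI^{1/2}$ in $B_{3R}$. Hence the integral over $B_{3R}$ contributes at most $CI^{1/2}$ to $w(z)$ and at most $CI^{1/2}(1+|\ln r|)$ to $|\nabla w(z)|$. For $|x|>3R$ we have $G_b(z-x)+|\nabla G_b(z-x)|\le CG_b(-x)$. Since $G_b(x)G_b(-x)=(4\pi|x|)^{-2}\ee^{-b|x|}$, the Cauchy-Schwarz inequality bounds the remaining contributions by
$$
CI^{1/2}\Big(\int_{|x|>3R}G_b(-x)^2G_b(x)\dd x\Big)^{1/2}\le CI^{1/2}.
$$
Thus $w+r|\nabla w|\le CI^{1/2}$ in $B_{2R}$. As $1-\theta=4\pi r\,\ee^{b(r-z_1)/2}w$, we get
\begin{equation}\label{near}
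1-\theta+|\nabla\theta|\le CI^{1/2}\quad\text{in }B_{2R}.
\end{equation}
Together with $I\le M$, this gives the required estimate over $B_{2R}$.

\emph{Step 2: away from the pole.} Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ in $B_R$ and to $1$ outside $B_{2R}$. Let $f=1-\chi(1-\theta)$, and let $\|\cdot\|$ be the norm of $L^2(G_b\dd z)$. Then $0\le f\le1$ and $\nabla f=0$ in $B_R$. By \eqref{theta} and \eqref{near}, $\|\A_bf\|^2\le CI$.

Put $\ell=\ln G_b$ and split $\A_b=\mathcal S+Z\cdot\nabla$, where $\mathcal S=\Delta+\nabla\ell\cdot\nabla$ and $Z=\nabla\ell-be$. The operator $\mathcal S$ is symmetric in $L^2(G_b\dd z)$, and $\dv(G_bZ)=L_{-b}G_b=0$ for $z\ne0$. Integration by parts gives
$$
\|\mathcal Sf\|^2=\|D^2f\|^2-D,\qquad \int G_b\,\mathcal Sf\;Z\cdot\nabla f=-D,
$$
where $D=\int G_b\,D^2\ell(\nabla f,\nabla f)$; the first equality is the integrated Bochner formula. The Hessian of $\ell$ has the radial eigenvalue $r^{-2}$ and the tangential eigenvalue $-\frac b{2r}-r^{-2}$. Hence $D\le R^{-2}\|\partial_rf\|^2$. Expanding $\|\A_bf\|^2$, we find
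\begin{equation}\label{boch}
\begin{aligned}
\|\mathcal Sf\|^2&\le\|\A_bf\|^2+2R^{-2}\|\partial_rf\|^2,\\
\|D^2f\|^2&\le\|\A_bf\|^2+3R^{-2}\|\partial_rf\|^2 .
\end{aligned}
\end{equation}
On the other hand, $b^2|\partial_rf|^2\le(\Delta f-\A_bf)^2\le6|D^2f|^2+2(\A_bf)^2$. Therefore
$$
b^2\|\partial_rf\|^2\le8\|\A_bf\|^2+18R^{-2}\|\partial_rf\|^2 .
$$
Since $18R^{-2}=b^2/2$, this and \eqref{boch} yield $\|\partial_rf\|^2+\|\mathcal Sf\|^2+\|D^2f\|^2\le CI$. Finally, because $0\le f\le1$,
\begin{align*}
\int G_b|\nabla f|^4&=-\int G_bf\big(|\nabla f|^2\mathcal Sf+2D^2f(\nabla f,\nabla f)\big)\\
&\le\Big(\int G_b|\nabla f|^4\Big)^{1/2}\big(\|\mathcal Sf\|+2\|D^2f\|\big).
\end{align*}
So $\int G_b|\nabla f|^4\le CI$. As $f=\theta$ outside $B_{2R}$, the lemma follows.
\end{proof}

\section{Existence of the critical speed}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
(I) Enlarging the environment preserves sub-solutions, so we may assume $R\ge(N+1)/(4\bar c)$. Apply Lemma \ref{integrated} with $\delta=0$ and $h=(N+1)\ln(R+|z|)$. Then $\kappa(\widetilde a-a)=2|\nabla h|$ and $|\nabla h|\le4\bar c$, whence
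$$
\bar c\,|W|^2-W\cdot\nabla h-\partial_1h\ge-\frac{|\nabla h|^2}{4\bar c}-|\nabla h|\ge-\kappa(\widetilde a-a).
$$
Thus $\langle u-v\rangle\le0$. Since $\rho(u-v)=u^2(u/v)^m(u-v)\ge u^2(u-v)$, it follows that
$$
\int u^3\ee^{-h}\le\int u^2v_\eta\,\ee^{-h}.
$$
By dominated convergence, the limit of $v_\eta$ as $\eta\to0$ is not zero. It is the required wave.

(II) For every $c\ge0$,
\begin{equation}\label{char}
\lambda_1'(c)=\inf\{\lambda\ |\ a+\lambda\text{ admits a forced wave of speed }c\}.
\end{equation}
Indeed, such a wave is admissible in \eqref{lp}. Conversely, an admissible $\phi$, normalized by $\sup\phi=\varepsilon$, is a sub-solution for the environment $a+\lambda+\varepsilon$. Now if $a+\lambda$ admits a wave of speed $c$, then by (I) with $R$ large, $a+\lambda+\varepsilon$ admits a wave of speed $b$ for every $\varepsilon>0$. So \eqref{char} gives (II).

(III) If $a+\lambda$ has no critical speed, there are $0<b<c$ with $c\in\Sp(a+\lambda)$ and $b\notin\Sp(a+\lambda)$. By \eqref{char}, $\lambda_1'(c)\le\lambda\le\lambda_1'(b)$. Hence $\lambda_1'\equiv\lambda$ on $[b,c]$, and $\lambda$ is the value of $\lambda_1'$ at a rational number.
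\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $c\in\Sp(a)$ and $0<b<c$. Put $u=\Phi_c$, and let $v=v_\eta$ correspond to $a$ and the speed $b$. We must show that $v_\eta$ does not tend to $0$ as $\eta\to0$. Constants $C$ are independent of $\eta$.

\medskip
(I) Take $U=u$ in \eqref{rho}. Let $J(z_1)$ be the mean of $\rho(1+W_1)$ over a period cell in $(z_2,\dots,z_N)$; if $N=1$, no mean is taken. Put $\rho_0=2^mM^2$. Wherever $\rho>\rho_0$ we have $u>2v$, and there \eqref{id} gives
\begin{equation}\label{flux}
\dv\big(\rho(e+W)\big)\ge\kappa\rho\Big(\frac u2+\frac\eta M\Big).
\end{equation}
Suppose that $v_\eta\to0$. Then $\rho\to+\infty$ locally uniformly. So for small $\eta$ the open set $\{z_1\,|\,\min\rho(z_1,\cdot)>\rho_0\}$ has a component $(l_-,l_+)$ containing $[0,1]$. On this component $J'\ge\kappa\rho_0\eta/M$. Since $J$ is bounded, $l_\pm$ are finite, and $\min\rho(l_\pm,\cdot)=\rho_0$. Lemma \ref{basic}(iv) then gives $|J(l_\pm)|\le C$. But \eqref{flux} implies
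$$
J(l_+)-J(l_-)\ge\frac\kappa2\min_{0\le z_1\le1}\rho u\to+\infty\quad\text{as }\eta\to0,
$$
a contradiction.

\medskip
(II) Adding variables on which $a$ does not depend leaves $\Phi_b$ and $\Phi_c$ unchanged, by Lemma \ref{basic}(ii) and (iii). So let $N=3$ and use the notation of Lemma \ref{green}. We test the equation of $u$ with $G_c\theta^4$. The use of a high power of a test function against the absorption term follows Baras and Pierre \cite{BP}.

Since $\A_c=\A_b-(c-b)\partial_r$, we have $\A_c(\theta^4)=\theta^2F$, where
$$
F=8v\theta^2-4(c-b)\theta\,\partial_r\theta+12|\nabla\theta|^2 .
$$
The function $\theta$ is Lipschitz with $\theta(0)=1$, so $-L_{-c}(G_c\theta^4)=\delta_0-G_c\theta^2F$. Hence
$$
u(0)=\int G_c\big(\theta^4au-\theta^4u^2+\theta^2uF\big)\le\int G_c\Big(\theta^4au+\frac{F^2}4\Big).
$$
Now $G_c\le G_b$, $\theta\le1$ and $a\ge0$. By Lemma \ref{green} and \eqref{I}, there is $K=K(b,c,M)>0$ such that
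\begin{equation}\label{u0}
u(0)\le\int\Gamma\,(au+Kv^2).
\end{equation}
The number $k=\sup u/v$ is finite. Suppose that $k\ge K$, and let $\beta=\int G_b\ee^{-\sqrt{2M}r}>0$. Then \eqref{u0}, \eqref{rep} and \eqref{theta} give
$$
u(0)\le k\int\Gamma(av+v^2)\le k\big(v(0)-\eta\beta\big)\le k\Big(1-\frac{\eta\beta}M\Big)v(0).
$$
Any point can serve as the origin, with the same $K$ and $\beta$. Thus $k\le k(1-\eta\beta/M)$, which is absurd. So $u\le Kv_\eta$, and letting $\eta\to0$ gives $\Phi_c\le K\Phi_b$.

\medskip
(III) It suffices to treat $b\ge c/3$ and iterate. Then $m\ge1$. Let $\xi=z/|z|-e$, and note that
\begin{equation}\label{xi}
-\xi_1=\xi\cdot\frac z{|z|}=\frac{|z|-z_1}{|z|}=\frac{|\xi|^2}2,\qquad \dv\xi=\frac{N-1}{|z|}.
\end{equation}
By $(H)$ and \eqref{cone}, $a\le C\omega$ in $\R^N$, where $\omega=(1+|z|)^{-\gamma}+|\xi|^2$. We apply Lemma \ref{integrated} with $\widetilde a=a$ and
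$$
h=\mu(|z|-z_1)+\delta\ln(1+|z|)+\tau|z|,\qquad\mu=\bar c/4 .
$$
Here $0<\tau\le\frac12$. We take $\delta=0$ if $\gamma<1$, and $0<\delta\le\frac12$ if $\gamma=1$. Thus $\nabla h=\mu\xi+g\,z/|z|$, with $g=\frac{\delta}{1+|z|}+\tau\le1$. All constants below are independent of $\tau$, and those in Step 1 are also independent of $\delta$.

\emph{Step 1: choice of $\delta$ and $\tau$.} By Young's inequality and \eqref{xi},
\begin{align*}
\bar c\,|W|^2-W\cdot\nabla h-\partial_1h
&\ge\frac{\bar c}2|W|^2-\frac{\mu^2|\xi|^2+g^2}{\bar c}+\frac\mu2|\xi|^2-g\\
&\ge\frac{\bar c}2|W|^2+\frac\mu4|\xi|^2-Cg .
\end{align*}
Put $E=\langle\delta|P|^2+|W|^2+|\xi|^2\rangle$. Then \eqref{int} gives
\begin{equation}\label{E}
\kappa\langle u-v\rangle+\frac{\kappa\eta}M\langle1\rangle+C^{-1}E\le C\delta\big\langle|z|^{-1}+|\xi|^2\big\rangle+C\tau\langle1\rangle .
\end{equation}
Next, $\int\dv(\xi\rho\,\ee^{-h})=0$. By \eqref{xi} and Lemma \ref{picone}, this reads
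$$
(N-1)\big\langle|z|^{-1}\big\rangle=\big\langle(\mu+g/2)|\xi|^2-\xi\cdot(2P+bW)\big\rangle .
$$
Consequently $\sqrt\delta\,\langle|z|^{-1}\rangle\le CE$, and the right side of \eqref{E} is at most $C\sqrt\delta\,E+C\tau\langle1\rangle$. If $\gamma=1$, fix $\delta$ small, independently of $\eta$. Then, in either case, choose $\tau=\tau(\eta)$ small. We obtain
\begin{equation}\label{neg}
\langle u-v\rangle\le0 .
\end{equation}

\emph{Step 2: a bound for $\int u^3\ee^{-h}$.} Multiply \eqref{wave} by $u\ee^{-h}$ and integrate:
\begin{align*}
\int u^3\ee^{-h}&=\int\Big(au^2-|\nabla u|^2+u\nabla u\cdot\nabla h+\frac c2u^2\partial_1h\Big)\ee^{-h}\\
&\le\int\Big(a+\frac{|\nabla h|^2}4+\frac c2\partial_1h\Big)u^2\ee^{-h}\le C\int(\omega+\tau)u^2\ee^{-h}.
\end{align*}
On the sphere $|z|=r$ we have $|z|-z_1=r|\xi|^2/2$, so
$$
\int_{|z|=r}|\xi|^{2j}\ee^{-\mu(|z|-z_1)}\dd S\le Cr^{\frac{N-1}2-j},\qquad j=0,3 .
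$$
H\"older's inequality now yields
\begin{align*}
\int u^3\ee^{-h}&\le C\int(\omega+\tau)^3\ee^{-h}\\
&\le C+C\int_1^{+\infty}r^{\frac{N-1}2}\big(r^{-3\gamma-\delta}+\tau^3\ee^{-\tau r}\big)\dd r\le C .
\end{align*}
The last bound holds because $3\gamma+\delta>\frac{N+1}2$ and $3\ge\frac{N+1}2$.

\emph{Step 3: conclusion.} Where $v>u$ we have $\rho(v-u)\le u^{3+\delta(m+2)}(u/v)^{m-1}\le Cu^3$. So \eqref{neg} and Step 2 give $\langle(u-v)_+\rangle\le C$, and in particular $\int_{B_1}\rho\,(u-v)_+\le C$. If $v_\eta\to0$, this integrand tends to $+\infty$ uniformly in $B_1$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
If $c<c_0$, a small multiple of the principal Dirichlet eigenfunction of a large ball, extended by zero, is a sub-solution. Hence $c^*\ge c_0$.

Let $c_0\le c<c^*$. The principal eigenvalue of $-L_c-a$ in each ball $B_R$ is positive. So for $0\le k\le1$, equation \eqref{wave} in $B_R$ with boundary values $k\Phi_c$ has a unique solution between $0$ and $\Phi_c$, and it depends continuously on $k$. Its value at the origin therefore covers $[0,\Phi_c(0)]$. Fixing this value and letting $R\to+\infty$, we find that every number in $(0,\Phi_c(0)]$ is the value at $0$ of a forced wave.
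\end{proof}

\section{Nonexistence of the critical speed}

Let $d=N-1\ge1$. We use the parabolic coordinates $s=|z|+z_1$ and $y=|z|-z_1$. They satisfy $\nabla s\cdot\nabla y=0$, $|\nabla s|^2=2s/|z|$, $|\nabla y|^2=2y/|z|$ and $\Delta s=\Delta y=d/|z|$. Hence
\begin{equation}\label{sep}
|z|\,L_c\big(X(s)Y(y)\big)=\big[2sX''+(d+cs)X'\big]Y+X\big[2yY''+(d-cy)Y'\big].
\end{equation}
The functions used below are locally Lipschitz, so no mass appears at $z=0$.

We shall use the following consequence of the strong maximum principle.
\begin{enumerate}
\item[$(*)$] If $u$ is a forced wave of speed $b$, and $w>0$ satisfies $(L_b+a)w\le0$, then $u/w$ has no local maximum.
\end{enumerate}
Indeed, if $k$ were a local maximum value, then $kw-u$ would vanish near that point, although $(L_b+a)(kw-u)\le-u^2<0$.

We also need a simple case of the asymptotic integration of Hartman and Wintner \cite{HW}.

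\begin{lemma}\label{ode}
Let $c>0$, and let $q\in L^2(1,+\infty)$ be continuous with $q(+\infty)=0$. For all large $S$, the solution of
$$
2X''+(c+d/s)X'+qX=0,\qquad X(S)=1,\quad X'(S)=0,
$$
is positive on $[S,+\infty)$, with $|X'/X|\le c/8$ and $\ln X(s)=-\frac1c\int_S^sq+O(1)$.
\end{lemma}

\begin{proof}
The function $p=-X'/X$ solves $2p'+(c+d/s)p-2p^2=q$ with $p(S)=0$. If $|q|<c^2/16$ on $[S,+\infty)$, then $p'<0$ when $p=c/8$, and $p'>0$ when $p=-c/8$. So $|p|\le c/8$ for all $s\geq S$. Multiplying the equation by $p$ gives $(p^2)'+\frac{3c}4p^2\le qp$, whence $p\in L^2$. Integrating the equation itself then gives $c\int_S^sp=\int_S^sq+O(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(I)]
\emph{Step 1: the environment.} For a speed $c$, let $\beta_c$ be the positive root of $2\beta^2+c\beta=1$, and let $E_c(y)=\ee^{-\beta_cy}$. Then
\begin{equation}\label{Ec}
2yE_c''+(d-cy)E_c'=(y-d\beta_c)E_c .
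\end{equation}
Since $\beta_c<\beta_b$, we can choose $d\beta_c<k_0<k_1<k_2<d\beta_b$ with $\nu:=(k_0-d\beta_c)/(2c)<\frac12$.

Let $Y=E_b+\delta y$, where $\delta>0$ is so small that $\delta(d+k_2y-y^2)\le(d\beta_b-k_2)E_b$ for all $y\ge0$. Choose $T\ge d+k_2+1$ with $\ee^{-\beta_bT}\le\delta$. We claim that
\begin{equation}\label{Y}
2yY''+(d-by)Y'+\big(k_2-\min\{y,T\}\big)Y\le0,\qquad y\ge0 .
\end{equation}
By \eqref{Ec}, the left side is at most
$$
\big[(y-T)_+-(d\beta_b-k_2)\big]E_b+\delta\big[d+k_2y-y\min\{y,T\}\big].
$$
This is nonpositive for $y\le T$ by the choice of $\delta$. For $y>T$ it is at most $y(\ee^{-\beta_bT}-\delta)\le0$.

Next let
$$
H(s)=\ln\big(1+s^{2-2\nu}\sin^2(\ln s)\big),\qquad s\ge1 .
$$
Then $H'(s)^2\le16s^{-2\nu}\ee^{-H}$, and $H$ vanishes at $s_n=\ee^{n\pi}$. Substituting $x=\ln s$ and using $\int_0^\pi(1+A^2\sin^2x)^{-1}\dd x\le\pi/A$, we get
\begin{equation}\label{H}
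\int_1^{+\infty}s^{-2\nu}\ee^{-H}\dd s\le C\sum_{n\ge0}s_n^{1-2\nu}s_n^{\nu-1}<+\infty .
\end{equation}
In particular $H'\in L^2$. For a large $S\geq1$, put $B(s)=k_0+csH'(s)$ if $s>S$ and $B(s)=0$ otherwise. Define
$$
a(z)=\frac{B(s)-\min\{y,T\}}{|z|}.
$$
Since $s,y\le2|z|$, this function is bounded, and it is $O(|z|^{-\nu})$ at infinity.

We apply Lemma \ref{ode} twice, with a common $S$. The speed $c$ and $q=(k_0-d\beta_c)/s+cH'$ give a function $X_c$. The speed $b$ and $q=(k_0-k_1)/s+cH'$ give a function $X_b$. Up to factors bounded above and away from zero,
\begin{equation}\label{X}
X_c\asymp s^{-2\nu}\ee^{-H},\qquad X_b\asymp s^{(k_1-k_0)/b}\,\ee^{-cH/b}.
\end{equation}
Thus $X_c$ is bounded and integrable, whereas $X_b(s_n)\to+\infty$.

\emph{Step 2: a wave of speed $c$.} Let $\Theta$ solve
$$
2\Theta''+\big(c+d/s+4X_c'/X_c\big)\Theta'=X_c,\qquad\Theta(S)=\Theta'(S)=0 .
$$
Then $\Theta'>0$ for $s>S$. The coefficient of $\Theta'$ is at least $c/2$, so $\frac c2\Theta\le\int_S^{+\infty}X_c$. Put $\psi=X_c(s)\Theta(s)E_c(y)$ for $s>S$ and $\psi=0$ otherwise. For $s>S$, \eqref{sep} and \eqref{Ec} give
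$$
|z|(L_c+a)\psi\ge sX_c^2E_c .
$$
Also $|z|E_c=\frac12(s+y)E_c\le Cs$, so $|z|\psi^2\le CsX_c^2E_c$. A small multiple of $\psi$ is therefore a nontrivial sub-solution, and $c\in\Sp(a)$.

\emph{Step 3: no wave of speed $b$.} Extend $X_b$ by $1$ on $[0,S]$. Put $w=X_b(s)Y(y)$ and $\widetilde a=a+\frac{k_2-k_1}{1+|z|}$. By \eqref{sep} and \eqref{Y},
$$
|z|(L_b+\widetilde a)w\le\big[2sX_b''+(d+bs)X_b'+(B-k_1)X_b\big]Y\le0 .
$$
Suppose that $u$ is a wave of speed $b$ for $\widetilde a$. In the region $\{s\le s_n\}$ we have $u/w\to0$ as $|z|\to+\infty$, because $Y(+\infty)=+\infty$. By $(*)$,
$$
\sup_{s\le s_n}\frac uw=\sup_{s=s_n}\frac uw\le\frac{\sup u}{X_b(s_n)\inf Y}\to0\quad\text{as }n\to+\infty,
$$
which is impossible. So $b\notin\Sp(\widetilde a)$, and hence $b\notin\Sp(a)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(II)]
Adding variables does not change $\Phi_c$, so let $N=6$ and $d=5$. The operator $\mathcal D=2y\partial_y^2+5\partial_y$ satisfies
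\begin{equation}\label{D}
\mathcal D(1+y)^{-k}=-k(3-2k)(1+y)^{-k-1}-2k(k+1)(1+y)^{-k-2}.
\end{equation}

\emph{Step 1: no slow waves.} Let $0<\alpha<\frac{15}2$ and $Y=1+15(1+y)^{-1}+K(1+y)^{-3/2}$. By \eqref{D},
$$
(1+y)^2\mathcal DY+\alpha Y=\alpha-15+\frac{15(\alpha-4)}{1+y}-\frac{K(\frac{15}2-\alpha)}{(1+y)^{3/2}}\le-1
$$
for all $y\ge0$, once $K$ is large. Therefore, for all small $b\ge0$,
$$
\mathcal DY-byY'+\frac{\alpha Y}{(1+y)^2}\le-\frac1{(1+y)^2}+\frac{Cb}{1+y}\le\frac{C^2b^2}4\le\frac b2Y .
$$
The function $X=(1+bs)^{-1/2}$ satisfies
$$
2sX''+(5+bs)X'\le\frac{b(3-5-bs)}{2(1+bs)}X\le-\frac b2X .
$$
By \eqref{sep}, $w=XY$ satisfies $(L_b+a)w\le0$. Moreover $w\ge(1+2b|z|)^{-1/2}$.

Suppose that $u$ is a wave of speed $b$. For large $k$, the function $\psi=k(1+|z|^2)^{-1/2}$ satisfies $a\le\psi$ and $(L_b+a)\psi\le\psi^2$. Where $u>\psi$ we then have $L_b(u-\psi)\ge(u+\psi-a)(u-\psi)\ge(u-\psi)^2$. By Kato's inequality, $(u-\psi)_+$ is a sub-solution for the zero environment, so it vanishes by Lemma \ref{basic}(i). Hence $u/w\to0$ at infinity, which contradicts $(*)$.

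\emph{Step 2: a faster wave.} Consider $\mathcal P=\mathcal D-cy\partial_y+\alpha'(1+y)^{-2}$, which is symmetric for the measure $y^{3/2}\ee^{-cy/2}\dd y$. Under the substitution $y=|x|^2/2$, $x\in\R^5$, the operator $\mathcal D-cy\partial_y$ is the radial part of $\Delta-\frac c2x\cdot\nabla$. Let $Y_0=(1+y)^{-3/2}$. For $\alpha'=\frac{15}2$, \eqref{D} gives $\mathcal PY_0=\frac{3c}2\frac y{1+y}Y_0$. So the Rayleigh quotient of $Y_0$, divided by $c$, equals
$$
\frac32\,\frac{\int_0^{+\infty}y^{5/2}(1+y)^{-4}\ee^{-cy/2}\dd y}{\int_0^{+\infty}y^{3/2}(1+y)^{-3}\ee^{-cy/2}\dd y}.
$$
As $c\to0$ the two integrals converge to Beta integrals, and the expression tends to $\frac32\cdot\frac56=\frac54$. Fix $c>0$ for which it exceeds $1$. The Rayleigh quotient remains larger than $c$ for some $\alpha'<\frac{15}2$, and after $Y_0$ is cut off far out. The principal Dirichlet eigenfunction of a large ball of $\R^5$ thus provides $T>0$, $\Lambda>c$ and a smooth function $Y$ with
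$$
\mathcal PY=\Lambda Y,\qquad Y>0\ \text{ on }[0,T),\qquad Y(T)=0 .
$$
Let $\alpha'<\alpha<\frac{15}2$. Take $S\ge\max\{T,3/c\}$ so large that $|z|a\ge\alpha'(1+y)^{-2}$ for $s\ge S$. Put $X=s^{-1}-Ss^{-2}$. For $s\geq S$,
$$
2sX''+(5+cs)X'+\Lambda X=(\Lambda-c)X+\frac{cS-1-2S/s}{s^2}\ge(\Lambda-c)X .
$$
In the region $\{s>S,\ y<T\}$ we have $|z|X\le1$, so \eqref{sep} gives $(L_c+a)(XY)\ge(\Lambda-c)X^2Y$. A small multiple of $XY$, extended by zero, is a nontrivial sub-solution. Hence $c\in\Sp(a)$.
\end{proof}

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{basic}]
If $u$ is a sub-solution, Kato's inequality shows that $w=(u-\|a_+\|_\infty)_+$ satisfies $L_cw\ge w^2$. The function $\psi=\varepsilon\sqrt{1+|z|^2}+\sqrt{(N+c)\varepsilon}$ satisfies $L_c\psi\le\psi^2$ and tends to $+\infty$. So $w\le\psi$, and letting $\varepsilon\to0$ gives (i).

For $0\le\eta\le1$, let $w_0=M$ and let $w_{n+1}$ be the bounded solution of
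$$
(3M-L_c)w_{n+1}=3Mw_n+w_n(a-w_n)+\eta .
$$
The right side is nondecreasing in $w_n\in[0,M]$. The constants $M$ and $\eta/M$ are a super-solution and a sub-solution of \eqref{imm}. Hence $w_n$ decreases to a solution $v_\eta\in[\eta/M,M]$, which has every period of $a$ and lies above every sub-solution of \eqref{imm} with values in $[0,M]$. Set $\Phi_c=v_0$. Then (ii) follows from (i) and the strong maximum principle. As $\eta\downarrow0$, the functions $v_\eta\ge\Phi_c$ decrease. By elliptic estimates they converge locally uniformly to a solution of \eqref{wave}, which must be $\Phi_c$. This proves (iii).

Finally, each function in (iv) is a positive solution of $L_cv+qv=0$ with $|q|\le3M$. The Harnack inequality and interior $W^{2,p}$ estimates give $|\nabla v|\le Cv$.
\end{proof}

\end{document}
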